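\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\A{\mathcal{A}}
\def\RR{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The recurrence spectrum of non-conformal repellers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saussol and Wu proved that the recurrence spectrum of a conformal repeller is constant and equal to the dimension of the repeller. We show that without conformality the spectrum is arbitrary. In any finite smoothness, a function bounded away from zero and infinity is the recurrence spectrum of a repeller if and only if its superlevel sets are Suslin. The conclusion of Saussol and Wu also fails for a $C^\infty$ repeller.
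\end{abstract}

\maketitle

\section{Introduction}

Let $\Lambda$ be a \emph{repeller} of a $C^1$ map $f$ of a compact Riemannian manifold. This means that $\Lambda=f(\Lambda)$ is compact, that $Df$ is expanding on $\Lambda$, and that $\Lambda=\bigcap_{n\ge0}f^{-n}V$ for some open set $V$. For $x\in\Lambda$ write
\[
\tau_r(x)=\inf\{n\ge1\colon \operatorname{dist}(f^nx,x)<r\}.
\]
For $(\alpha,\beta)$ in the triangle $\Delta=\{0\le\alpha\le\beta\le\infty\}$ consider the level set
\[
E(\alpha,\beta)=\Big\{x\in\Lambda\colon
\liminf_{r\to0}\frac{\log\tau_r(x)}{-\log r}=\alpha,\
\limsup_{r\to0}\frac{\log\tau_r(x)}{-\log r}=\beta\Big\}.
\]
The function $(\alpha,\beta)\mapsto\dim_HE(\alpha,\beta)$ is the \emph{recurrence spectrum} of $\Lambda$.

Following the work of Feng and Wu on the full shift \cite{fw}, Saussol and Wu \cite{sw} proved that every conformal repeller with H\"older derivative satisfies
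\begin{equation}\label{eq:sw}
\dim_HE(\alpha,\beta)=\dim_H\Lambda\quad\text{for all }(\alpha,\beta)\in\Delta .
\end{equation}
Results of the same kind were obtained by Olsen for self-conformal sets \cite{ol}, by Lau and Shu for entropy in place of dimension \cite{ls}, and later for continued fractions \cite{ptw} and $\beta$-transformations \cite{bl}. The underlying principle is that a recurrence rate can be imposed by changing a set of digits of density zero, and that dimension should not notice such a change.

This principle makes no reference to conformality, so one may ask whether \eqref{eq:sw} holds for all repellers and, if not, which spectra occur. Our main theorem answers both questions. Recall that a Suslin (or analytic) set is a continuous image of a Borel subset of a Polish space.

\begin{thm}\label{thm:1}
Let $q\ge1$ be an integer and let $F\colon\Delta\to(0,\infty)$ be bounded and bounded away from zero. Then $F$ is the recurrence spectrum of a $C^q$ repeller if and only if $\{F>s\}$ is a Suslin set for every $s$.

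The repeller can be chosen in a flat torus, conjugate to a full shift, with $Df$ diagonal and locally constant on $\Lambda$.
\end{thm}

In particular every Borel function with values in a compact subset of $(0,\infty)$ occurs. The spectrum can be strictly concave, or discontinuous everywhere, or negligible except at a single pair $(\alpha,\beta)$. Even the qualitative consequences of \eqref{eq:sw} are lost.

\begin{thm}\label{thm:2}
Let $q\ge1$ and $0<\eps<D$. There are $C^q$ repellers $\Lambda_1$ and $\Lambda_2$, conjugate to full shifts and of Hausdorff dimension at least $D$, such that

(a) the recurrent points of $\Lambda_1$ form a set of dimension at most $\eps$;

(b) the points of $\Lambda_2$ with non-dense orbit form a set of dimension at most $\eps$.
\end{thm}

The closest earlier result is due to Das and Simmons \cite{ds}. They found a piecewise affine repeller whose dimension exceeds the supremum of the dimensions of its invariant measures. Part (a) is a stronger failure, since the recurrent points carry all invariant measures at once. By part (b), any hole, however small, lowers the dimension from at least $D$ to at most $\eps$. In contrast, small holes have a small effect on conformal repellers \cite{sw}, on Bedford--McMullen carpets \cite{fjr} and on typical self-affine sets \cite{kr}. Our method also shows that dimension spectra of Birkhoff averages are arbitrary (Theorem~\ref{thm:birk}).

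The proof of Theorem~\ref{thm:1} needs $q$ to be finite. However, the failure of \eqref{eq:sw} is not caused by a lack of smoothness.

\begin{thm}\label{thm:3}
There are a $C^\infty$ repeller $\Lambda$, conjugate to a full shift and contained in a torus of dimension at most $15$, and a number $\beta_0<\infty$ such that
\[
\dim_H\Big(\{x\in\Lambda\colon x\text{ has non-dense orbit}\}\cup\bigcup_{\beta>\beta_0}\bigcup_{\alpha\le\beta}E(\alpha,\beta)\Big)<\dim_H\Lambda .
\]
\end{thm}

We use three ideas from earlier work. Recurrence is produced by inserting copies of prefixes, as in \cite{fw}. Phases of geometrically growing length give more dimension than stationary behaviour, as discovered in \cite{ds}. A function can be flat on a Cantor set and still take many values there, as in Whitney's example \cite{w2}. The new ingredient is a flat function which tests long overlapping pieces of an orbit, and copies the digits that pass the test into a coordinate where they are easier to see. Infinitely many failed tests, however sparse, destroy the dimension.

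The ambient dimension in Theorem~\ref{thm:1} is large, and depends on $q$ and on the bounds of $F$. We do not treat functions with infimum zero, and we do not classify the $C^\infty$ spectra. We also leave open whether \eqref{eq:sw} holds for all real-analytic repellers.

Section~\ref{sec:sel} constructs repellers whose dimension is concentrated on a prescribed set of orbits. Section~\ref{sec:spec} deduces Theorems~\ref{thm:1} and~\ref{thm:2}, and Section~\ref{sec:smooth} proves Theorem~\ref{thm:3}. Three lemmas are left to Section~\ref{sec:tec}.

\tableofcontents

\section{Concentrating the dimension on a prescribed set}\label{sec:sel}

\subsection{Flat perturbations of affine repellers}

We use the maximum norm throughout. Let $\A$ be a finite alphabet and $\sigma$ the shift on $\Sigma=\A^\NN$. For $a\in\A$ let $A_a$ and $A'_a$ be diagonal matrices, of sizes $n_1$ and $n_2$, with diagonal entries in $(0,\frac12]$. Suppose that affine maps $h_a$ with linear parts $A_a$ send a closed box $\mathcal C\subset\RR^{n_1}$ to disjoint subsets of its interior. Let $Y\colon\Sigma\to\mathcal C$ be the coding map, so that $Y(\omega)=h_{\omega_1}Y(\sigma\omega)$. Given a bounded function $\varphi\colon\Sigma\to\RR^{n_2}$, put
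\[
Z(\omega)=\sum_{s\ge0}A'_{\omega_1}\cdots A'_{\omega_s}\,\varphi(\sigma^s\omega),\qquad \pi=(Y,Z).
\]

\begin{lem}\label{lem:real}
Assume that for some constant $C$,
\begin{equation}\label{eq:flat}
|\varphi(\omega)-\varphi(\omega')|\le C|Y(\omega)-Y(\omega')|^{q+1}\quad\text{for all }\omega,\omega'.
\end{equation}
Then $\Lambda=\pi\Sigma$ is a repeller of a $C^q$ map $f$ of a flat torus of dimension $n_1+n_2$, and $\pi$ is a H\"older conjugacy from $\sigma$ to $f|_\Lambda$. On $\Lambda$ the derivative is diagonal and locally constant, and the inverse branches $\pi\omega\mapsto\pi(a\omega)$ are Lipschitz. If \eqref{eq:flat} holds for every $q$, then $f$ can be taken $C^\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:flat}, the function $\varphi\circ Y^{-1}$ together with zero derivatives is a Whitney jet of order $q$ on $Y\Sigma$. Whitney's extension theorem \cite{w1}, which also holds for $q=\infty$, gives a $C^q$ function $\Phi$ with $\Phi\circ Y=\varphi$ and $D\Phi=0$ on $Y\Sigma$. For $y$ near $h_a\mathcal C$ set
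\[
f(y,z)=\big(h_a^{-1}y,\ (A'_a)^{-1}(z-\Phi(y))\big).
\]
Then $f\pi=\pi\sigma$, and $Df=\operatorname{diag}(A_a,A'_a)^{-1}$ at the corresponding points of $\Lambda$.

Let $V$ be the product of $\bigcup_ah_a(\operatorname{int}\mathcal C)$ with an open ball containing $Z\Sigma$. If the orbit of $(y,z)$ stays in $V$, then $y=Y(\omega)$ for some $\omega$. The difference $z-Z(\omega)$ is at least doubled by each iteration, so it vanishes. Finally, cut off $f$ outside a neighbourhood of $\overline V$ and regard it as a map of a large torus. The H\"older and Lipschitz properties follow from the formulas.
\end{proof}

The coordinate factors of $Y$ and $Z$ will be called \emph{registers}.

\subsection{Self-recording sets}

Fix integers $q,D\ge1$ and a number $\eps>0$. Take an integer $\rho\ge\max(10,400D/\eps)$ and put
\[
p=8(q+1)\rho,\qquad d=p\rho,\qquad m=4pD+1 .
\]
Take an integer $N\ge4d$ with $\log(16d)/\log N\le\eps/2$, and put $b=8N$. The alphabet is
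\[
\A=\{0,\dots,4d-1\}\times\{1,\dots,N\}^m .
\]
A letter $(c,v)$ has \emph{stage} $c$, which is taken modulo $4d$, and \emph{digit} $v$. Its \emph{quarter} is $\lfloor c/d\rfloor\in\ZZ/4$, and its \emph{type} is its quarter modulo $2$.

A \emph{sweep of generation $j\ge1$} is a word made of $d$ consecutive runs of $\rho^j$ letters each, the runs having stages $jd,jd+1,\dots,jd+d-1$ in this order. Its digits are arbitrary, and its length is $L_j=d\rho^j$. The \emph{head} of a sweep of generation $j+1$ consists of its first $8L_j$ letters, that is, its first $8p$ runs.

\begin{lem}\label{lem:rigid}
Suppose that two initial segments of sweeps, each with at least three complete runs, occur in a sequence and overlap. Then they start at the same place and have the same generation. In particular, distinct sweeps in a sequence are disjoint.
\end{lem}

\begin{proof}
Both segments use the same quarter, and the stage is nondecreasing along their union. The letters of the union having the second stage of that quarter therefore form an interval. This interval is the second run of both segments.
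\end{proof}

A \emph{block of generation $j$} is an arbitrary word of length $2^j$, called its \emph{insert}, followed by a sweep of generation $j$. Let $\Omega$ be the set of sequences $B_1B_2\cdots$ in which $B_j$ is a block of generation $j$. We call the sweep of $B_j$ the $j$th \emph{principal sweep}. It ends at the position
\[
\ell_j=\sum_{i=1}^j(2^i+L_i)\le\tfrac65L_j .
\]

\begin{defi}
A nonempty closed set $X\subset\Omega$ is \emph{self-recording} if, for every $j\ge1$, two points of $X$ whose $(j+1)$th principal sweeps have the same head agree in their first $\ell_j$ letters.
\end{defi}

For $X\subset\Sigma$, let $X^*$ be the set of $\omega$ such that $\sigma^a\omega=\sigma^{a'}z$ for some $z\in X$ and $a,a'\ge0$.

\begin{prop}\label{pro:sel}
For every self-recording set $X$ there is a $C^q$ repeller $\pi\Sigma$, as in Lemma~\ref{lem:real}, with the following properties.

(i) If $\omega,\omega'\in\Sigma$ have the same first $n$ letters, then $|\pi\omega-\pi\omega'|\le Cb^{-n}$. If they differ in one of their first $n$ stages, then $|\pi\omega-\pi\omega'|\ge b^{-n}$.

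(ii) Let $z,z'\in X$. If they have the same first $n$ letters and the same first $pn$ stages, then $|\pi z-\pi z'|\le b^{-pn+o(n)}$. If they have the same stages, and their first difference is at a position $n$ of a principal sweep, then $|\pi z-\pi z'|\ge b^{-pn-o(n)}$. The errors are uniform on $X$.

(iii) $\dim_H\pi(\Sigma\setminus X^*)\le\eps$.
\end{prop}

The rest of this section proves the proposition.

\subsection{Building the repeller}

Put
\[
K=\tfrac p2(\rho^2-1)-\rho\ \ge\ \tfrac14p\rho^2,\qquad \Theta=d\rho^4,\qquad G=d^3\Theta^{4d+2}.
\]
The affine part has a register $Y_*\in\RR$ and, for each stage $c$, a register $Y_c\in\RR^m$. The letter $(c',v)$ acts on $Y_*$ by $y\mapsto b^{-1}y+c'+1$, and on $Y_c$ by
\[
y\mapsto\begin{cases}
b^{-d}y+v&\text{if }c'=c,\\
b^{-G}y&\text{if }c'\in\{c+1,\dots,c+d\},\\
b^{-1}y&\text{otherwise.}
\end{cases}
\]
The images of the cube with side $[-1,2N]$ lie within $\frac14$ of distinct integer points with coordinates in $[0,N]$. So the separation hypothesis holds.

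Let $b^{-e_c(n)}$ be the contraction of $Y_c$ by $\omega_1\cdots\omega_n$, and let $v_n$ be the digit of $\omega_n$. Then
\begin{equation}\label{eq:Y}
Y_c(\omega)=\sum_{n\colon\omega_n\text{ has stage }c}v_n\,b^{-e_c(n-1)} .
\end{equation}
If $\omega$ and $\omega'$ differ in one of their first $n$ stages, then
\begin{equation}\label{eq:sep1}
|Y_*(\omega)-Y_*(\omega')|\ge b^{-n}.
\end{equation}
If their first $n$ stages agree, the $n$th being $c$, and their $n$th digits differ, then
\begin{equation}\label{eq:sep2}
|Y_c(\omega)-Y_c(\omega')|\ge\tfrac12b^{-e_c(n-1)} .
\end{equation}
To see this, look at the first position of stage $c$ where the digits differ.

There are two more registers $Z_0,Z_1\in\RR^m$, indexed modulo $2$. A letter of type $j$ contracts $Z_j$ by $b^{-K}$ and $Z_{j+1}$ by $b^{-1}$. Let $b^{-\zeta_j(s)}$ be the contraction of $Z_j$ by $\omega_1\cdots\omega_s$.

Call a word \emph{$j$-legal} if, for some $B_1B_2\cdots\in X$, it agrees with a prefix of $B_jB_{j+1}$, except possibly in the digits (not the stages) of the insert of $B_{j+1}$. Define
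\[
\varphi_j(\omega)=\sum_iv_i\,b^{-p(\ell_{j-1}+i-L_j/2)},
\]
where the sum is over those $i>2^j+L_j+2^{j+1}$ for which $\omega_1\cdots\omega_i$ is $j$-legal. Thus $\varphi_j$ copies the digits of the second sweep for as long as the word stays legal. We take
\[
\varphi=\Big(\sum_{j\text{ even}}\varphi_j,\ \sum_{j\text{ odd}}\varphi_j\Big).
\]

\begin{lem}\label{lem:flat}
The function $\varphi$ satisfies \eqref{eq:flat}.
\end{lem}

The proof is in Section~\ref{sec:tec}. Lemma~\ref{lem:real} now provides the repeller.

A \emph{window} of $\omega$ is a pair $(s,j)$ with $\varphi_j(\sigma^s\omega)\ne0$. We say that it has generation $j$. Its sweep is the sweep of generation $j$ which starts at position $s+2^j+1$. By Lemma~\ref{lem:rigid}, different windows have disjoint sweeps. The window contributes to $Z_j(\omega)$ at most $L_{j+1}$ summands $v_nb^{-e}$, with consecutive positions $n=s+i$. Since $i>L_j$,
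\begin{equation}\label{eq:exp}
e=\zeta_j(s)+p(\ell_{j-1}+i-L_j/2)\ \ge\ \zeta_j(s)+pi/2\ \ge\ n+i .
\end{equation}

A summand $v_nb^{-e}$ of $Y_c$ or $Z_j$ is called a \emph{term} with \emph{position} $n$ and \emph{exponent} $e$. There are at most $n$ terms with position $n$. They depend only on $\omega_1\cdots\omega_n$, and their exponents are at least $n-1$. Summing \eqref{eq:exp} over $j$ and $i>L_j$ shows that their total size is $O(b^{-n})$. Together with \eqref{eq:sep1} this proves (i).

\subsection{The prescribed set is embedded almost conformally}

Let $z\in X$ and let $n$ be large. We estimate the exponents of the terms with position $n$.

If $n$ lies in the $j$th block, then every stage has occurred at least $\rho^{j-4}$ times before it. Hence $e_c(n-1)\ge G\rho^{j-4}\ge2pn$ for every $c$.

The constant $K$ was chosen so that
\[
\zeta_j(\ell_{j-1})=\frac{K+\rho}{\rho^2-1}L_j+O(2^j)=\frac p2L_j+O(2^j),
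\qquad
\zeta_{j+1}(\ell_{j-1})\ge KL_{j-1}\ge\frac p2L_j .
\]
The window $(\ell_{j-1},j)$ gives a term for every position $n$ of the $(j+1)$th principal sweep. We call these terms \emph{principal}. By \eqref{eq:exp} their exponents are $pn+O(2^j)=pn+o(n)$, and they increase by exactly $p$ from one position to the next.

The sweep of any other window lies in an insert, say the $j$th. That window lies within $O(2^j)$ of $\ell_{j-1}$, and $\ell_{j-1}\le L_j/8$. So each of its terms has exponent at least $\frac p2L_j-O(2^j)\ge2pn$.

Thus principal terms have exponent $pn+o(n)$, and all other terms have exponent at least $2pn$. This gives the upper bound in (ii), since the assumption on the stages takes care of $Y_*$.

For the lower bound, let $n$ lie in the $(j+1)$th principal sweep, and let $e$ be the exponent of its principal term. The principal terms of $z$ and $z'$ at $n$ differ by at least $b^{-e}$. The later terms of the same window change this difference by at most $\frac14b^{-e}$. Every other term of $Z_j$ with position at least $n$ is either non-principal or has position larger than $\ell_{j+2}\ge3n$. These terms add up to $O(b^{-3pn/2})$, which proves (ii).

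\subsection{The remaining points have small dimension}

For $\omega\in\Sigma$ and $t\in\NN$, let $V_Y(t)$ be the number of terms with exponent less than $t$ in the registers $Y_c$. Let $V_Z(t)$ be the corresponding number for $Z_0$ and $Z_1$. We call these terms \emph{visible}; their positions are at most $t$. The next lemma, proved in Section~\ref{sec:tec}, is the heart of the argument.

\begin{lem}\label{lem:main}
If $V_Y(t)+V_Z(t)\ge40t/d$ for all large $t$, then $\omega\in X^*$.
\end{lem}

Consider the $\omega$ with $V_Y(t)+V_Z(t)<40t/d$ for a given $t$. Up to an error $O(t^2b^{-t})$, the point $\pi\omega$ is determined by the following data.
\begin{itemize}
\item The first $t$ stages. There are $(4d)^t$ choices. They determine the sweeps among the first $t$ letters, and so the possible windows with a visible term.
\item The number of visible terms in each of these windows. We choose at most $t$ integers with sum at most $t$, in at most $4^t$ ways.
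\item The digits of the visible terms. There are at most $N^{40mt/d}$ choices.
\end{itemize}
By Lemma~\ref{lem:main}, every $\omega\notin X^*$ is of this kind for infinitely many $t$. Therefore
\[
\dim_H\pi(\Sigma\setminus X^*)\le\frac{40m}d+\frac{\log(16d)}{\log b}\le\frac{200D}\rho+\frac\eps2\le\eps .
\]
This proves (iii) and completes the proof of Proposition~\ref{pro:sel}.

\section{Prescribing the spectrum}\label{sec:spec}

Let $F\colon\Delta\to[\eps,D]$ have Suslin superlevel sets. We keep the parameters of Section~\ref{sec:sel} and put
\[
D_0=\frac{(m-1)\log N}{p\log b}\ge2D,\qquad c_0=\frac{\log b}{\log\rho}.
\]

\subsection{Producing the self-recording set}

The set
\[
\Gamma=\{(\alpha,\beta,s)\colon0\le s<F(\alpha,\beta)\}
\]
is the union of the sets $\{F>s'\}\times[0,s']$ over rational $s'>0$. It is therefore Suslin, and there is a continuous surjection $\Psi\colon\NN^\NN\to\Gamma$ (see \cite{ke}).

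A \emph{label} is a sequence $u=(u_j)_{j\ge1}$ of finite, possibly empty, words of positive integers, such that $u_j$ is a prefix of $u_{j+1}$ and the entries of $u_j$ add up to at most $j$. There are $2^j$ possible words $u_j$, so the labels form a compact space. Put
\[
(\alpha_j,\beta_j,s_j)=\Psi(u_j111\cdots).
\]
The points $u_j111\cdots$ always converge in $\NN^\NN$. Hence these triples converge to a point of $\Gamma$, which we call the \emph{limit} of the label. Every point of $\Gamma$ is the limit of some label.

Fix a label $u$ with limit $(\alpha,\beta,s)$. Let $a_j^-$ and $a_j^+$ be the points of $[1/j,\sqrt j]$ nearest to $c_0\alpha_j$ and $c_0\beta_j$. Set $k_1=1$ and
\[
k_j=\begin{cases}k_{j-1}&\text{if }j/k_{j-1}\le a_j^+,\\ \lceil j/a_j^-\rceil&\text{otherwise.}\end{cases}
\]
This sequence is nondecreasing, and it satisfies $j/k_j\le a_j^+$ and $\sqrt j\le k_j\le j^2$. So it jumps infinitely often. At a jump we have $j/k_{j-1}>a_j^+$ and $j/k_j\sim a_j^-$, and between jumps $j/k_j$ increases. It follows that
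\begin{equation}\label{eq:k}
\liminf_{j\to\infty}j/k_j=c_0\alpha,\qquad\limsup_{j\to\infty}j/k_j=c_0\beta .
\end{equation}

We now describe the points $z=B_1B_2\cdots$ of a set $X_u\subset\Omega$. Write digits as $v=(v',v'')$ with $v'\in\{1,\dots,N\}^{m-1}$. Every component of a digit which is not specified below equals $1$.

\emph{The record.} For $j\ge2$, the components $v'$ at the odd places of the head of the $j$th principal sweep spell a fixed injective encoding of $B_1\cdots B_{j-1}$. There is enough room, because $N^{4(m-1)L_{j-1}}\ge N^{(m+1)\ell_{j-1}}\ge(\#\A)^{\ell_{j-1}}$.

\emph{The free positions.} Let $\theta_j=s_j/D_0\le\frac12$. The place $2i$ of the $j$th principal sweep is \emph{free} if $\lfloor2\theta_ji\rfloor>\lfloor2\theta_j(i-1)\rfloor$. At a free place, $v'$ is arbitrary.

\emph{The inserts.} A \emph{separator} is a word whose stages are alternately $0$ and $2d$. For $j<j_0$ the $j$th insert is a separator. For $j\ge j_0$ put $g_j=\lfloor\log\log j\rfloor$. The $j$th insert then lists, in a fixed order, all the words
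\begin{equation}\label{eq:list}
w\,z_{g_j+1}\cdots z_{k_j},\qquad w\in\A^{2g_j}.
\end{equation}
Each of them is preceded and followed by a separator of length $\lceil\sqrt{k_j}\rceil$, and the last separator is prolonged to reach the total length $2^j$. The list takes at most $j^2(\log j)^{O(1)}$ letters, and $k_j\le\ell_{j-1}$ for large $j$. So this is possible with a $j_0$ independent of $u$.

Let $X=\bigcup_uX_u$. The first $j$ blocks depend only on $u_1,\dots,u_j$ and on the free digits in those blocks, and their stages depend only on $u_1,\dots,u_j$. Hence $X$ is compact, and the record makes it self-recording. Let $\Lambda=\pi\Sigma$ be the repeller given by Proposition~\ref{pro:sel}.

\subsection{The label determines the recurrence rates}

\begin{lem}\label{lem:rates}
If $u$ has limit $(\alpha,\beta,s)$, then every point of $\pi(X_u^*)$ belongs to $E(\alpha,\beta)$ and has a dense orbit.
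\end{lem}

\begin{proof}
Let $\sigma^a\omega=\sigma^{a'}z$ with $z\in X_u$. All finite words occur in $z$, so the orbit of $x=\pi\omega$ is dense. Put $r_T=\min_{1\le t\le T}|f^tx-x|$. We claim that
\begin{equation}\label{eq:rT}
k_j-O(1)\le-\log_br_{\ell_j}\le(1+o(1))k_{j+1}.
\end{equation}

For large $j$, the prefix $\omega_1\cdots\omega_az_{a'+1}\cdots z_{k_j}$ of $\omega$ is a suffix of one of the words \eqref{eq:list}. So it reappears in $\omega$ after at most $\ell_j$ steps. Proposition~\ref{pro:sel}(i) gives the first inequality.

For the second, suppose that the stages of $z_{a'+1}\cdots z_n$ reappear in $z$ after a translation by $t$, where $1\le t\le\ell_j$. By Proposition~\ref{pro:sel}(i) it suffices to show that $n\le(1+o(1))k_{j+1}$. We may assume that $n\ge k_j$, so that $n$ is large.

Let $\ell_i\le n<\ell_{i+1}$. The translate of the $i$th principal sweep is a non-principal sweep, so it lies in some insert, say the $j'$th. A sweep never contains two consecutive letters of a separator. Hence $L_i\le k_{j'}+g_{j'}+2$, and so $n=O(k_{j'})=O(j'^2)$. Since $\ell_{j'-1}\le t+n\le\ell_j+O(j'^2)$, we get $j'\le j+1$.

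A subword of $z_1\cdots z_n$ whose stages alternate between $0$ and $2d$ is contained in an insert, apart from its two end letters. Its length is therefore at most
\[
2^{i+1}+2=O(n^{1/3})=o(\sqrt{k_{j'}}).
\]
Thus the translated word cannot cross a separator of the $j'$th insert. It follows that $n\le(1+o(1))k_{j'}$, which proves \eqref{eq:rT}.

In particular $r_T$ is positive and tends to zero. We have $\tau_r(x)=T$ for $r_T<r\le r_{T-1}$. Hence the lower and upper recurrence rates of $x$ are the lower and upper limits of $\log T/(-\log r_T)$. Since $\log\ell_j\sim j\log\rho$, they equal $\alpha$ and $\beta$ by \eqref{eq:k} and \eqref{eq:rT}.
\end{proof}

\subsection{The label determines the dimension}

\begin{lem}\label{lem:dim}
If $u$ has limit $(\alpha,\beta,s)$, then $\dim_H\pi X_u\ge s$. For any $s'>0$, the union of the sets $\pi(X_u^*)$ over all labels whose limit has $s<s'$ has dimension at most $s'$.
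\end{lem}

\begin{proof}
Choose the free digits of $X_u$ independently and uniformly. There are $sn/D_0+o(n)$ free positions up to $n$. So a cylinder of length $n$ has mass at most $b^{-psn+o(n)}$. Two distinct points of $X_u$ have the same stages and first differ at a free position. The lower bound in Proposition~\ref{pro:sel}(ii) and the mass distribution principle give the first assertion.

For the second, we may replace $X_u^*$ by $X_u$, because $f$ and its inverse branches are Lipschitz. By countable stability we may also fix $j_1$ and consider only the labels with $s_j\le s'$ for all $j\ge j_1$. The first $n$ letters and the first $pn$ stages are then determined by $O(\log n)$ words $u_j$ and by at most $s'n/D_0+o(n)$ free digits. This leaves at most $2^{O(\log^2n)}b^{ps'n+o(n)}$ possibilities. By Proposition~\ref{pro:sel}(ii), each gives a set of diameter at most $b^{-pn+o(n)}$.
\end{proof}

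\subsection{Proofs of the theorems in finite smoothness}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Assume that the superlevel sets of $F$ are Suslin, and take the repeller above. By Lemma~\ref{lem:rates}, the set $E(\alpha,\beta)\cap\pi(X^*)$ is the union of the $\pi(X_u^*)$ over the labels with a limit of the form $(\alpha,\beta,s)$. Here $s$ ranges over $[0,F(\alpha,\beta))$. By Lemma~\ref{lem:dim} this union has dimension $F(\alpha,\beta)$. By Proposition~\ref{pro:sel}(iii) the rest of $E(\alpha,\beta)$ has dimension at most $\eps\le F(\alpha,\beta)$.

The converse is a standard measurability argument (compare \cite{mm}). For any repeller, the pair of recurrence rates is a Borel map $R\colon\Lambda\to\Delta$. Let $s\ge0$. By Frostman's lemma, $\dim_HR^{-1}(y)>s$ if and only if there is a probability measure $\mu$ on $\Lambda$ with the following two properties: $R_*\mu=\delta_y$, and $\mu(B(x,r))\le Cr^{s'}$ for all open balls, for some integer $C$ and some rational $s'>s$. These conditions define a Borel set of pairs $(y,\mu)$. Its projection to $\Delta$ is Suslin.
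\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
We may assume that $D$ is an integer. For (b), take $F\equiv D$ and use Lemma~\ref{lem:rates} and Proposition~\ref{pro:sel}(iii).

For (a), make the same choice but let every insert be a separator. The proof of Lemma~\ref{lem:dim} is unchanged, so the repeller has dimension at least $D$. A point of $X$ now contains only one sweep of each generation. Hence no point of $X^*$ is recurrent, and Proposition~\ref{pro:sel}(iii) applies.
\end{proof}

The same scheme applies to Birkhoff averages. Their dimension spectra on mixing conformal repellers are real-analytic for H\"older data \cite{bs}. An inverse problem for their entropy spectra is studied in \cite{hlt}.

\begin{thm}\label{thm:birk}
Let $F\colon[0,1]\to[\eps,D]$ have Suslin superlevel sets. There are a $C^q$ repeller conjugate to a full shift and a smooth function $\psi$ with the following property. For each $\alpha\in[0,1]$, the points whose Birkhoff averages of $\psi$ converge to $\alpha$ form a set of dimension $F(\alpha)$.
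\end{thm}

\begin{proof}
Define labels from $\Gamma=\{(\alpha,s)\colon0\le s<F(\alpha)\}$, and let every insert be a separator. At the $i$th place of the $j$th principal sweep put $v''=1+\lfloor\alpha_ji\rfloor-\lfloor\alpha_j(i-1)\rfloor$. Let $\psi(\pi\omega)$ be $1$ if the first letter of $\omega$ has $v''=2$, and $0$ otherwise. This function is locally constant on $\Lambda$, so it extends smoothly. On $\pi(X_u^*)$ its averages converge to $\lim\alpha_j$. Lemma~\ref{lem:dim} and Proposition~\ref{pro:sel}(iii) conclude the proof as before.
\end{proof}

\section{An infinitely differentiable counterexample}\label{sec:smooth}

The functions $\varphi_j$ read $n$ letters and have size $b^{-O(n)}$, which limits their smoothness. We now use functions which read a short word and write it with a much longer delay. Long delays will be needed to reach the full dimension, and they will be triggered only by words which force recurrence. From the previous sections we keep only Lemma~\ref{lem:real} and its notation.

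\subsection{A variational problem}

For $i,k\in\ZZ/7$ put $\chi_{ii}=10^6$, and put $\chi_{ik}=100^l$ if $i-k\equiv l\in\{1,\dots,6\}$. A \emph{path} is a family $\gamma=(\gamma_k)_{k\in\ZZ/7}$ of nonnegative nondecreasing functions on $[0,\infty)$ with $\sum_k\gamma_k(s)=s$. Set
\[
e_i(s)=\sum_k\chi_{ik}\gamma_k(s),\qquad
H_\gamma(t)=\sum_i\gamma_i\big(e_i^{-1}(t)\big),\qquad
\delta(\gamma)=\inf_{t>0}\frac{H_\gamma(t)}t .
\]
This is a variant of the dimension functional of \cite{ds}. The paths form a compact space under locally uniform convergence, and $H_\gamma(t)$ is continuous in $\gamma$. So $\delta$ is upper semicontinuous and has a maximum $\delta^*$. Paths which attain it are called \emph{optimal}.

Consider the vectors $\mu\in[0,1]^7$ for which some optimal path satisfies $\gamma(s)\ge s\mu$ for all $s$. They form a compact set. Fix such a $\mu$ with maximal sum, and a corresponding optimal path $\gamma^*$. Let $J=\{k\colon\mu_k>0\}$. For $Q\in\NN$ put
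\[
W_{\gamma,Q}(t)=\sum_{k\in J}\sum_{l=1}^Q\min\Big\{\gamma_k\Big(\frac{lt}{Q\mu_k}\Big)-\gamma_k\Big(\frac{(l-1)t}{Q\mu_k}\Big),\ \frac tQ\Big\}\ \le\ |J|\,t .
\]
The rescaled path $\gamma^\lambda(s)=\gamma(\lambda s)/\lambda$ satisfies $H_{\gamma^\lambda}(t)=H_\gamma(\lambda t)/\lambda$, and the same holds for $W$. The next lemma is proved in Section~\ref{sec:tec}.

\begin{lem}\label{lem:var}
The set $J$ is nonempty. There are $\eta>0$ and finitely many pairs $(t,Q)$, with $t>0$, such that every path satisfies
\begin{equation}\label{eq:var}
H_\gamma(t)+W_{\gamma,Q}(t)\le(\delta^*+|J|-\eta)\,t
\end{equation}
for at least one of them.
\end{lem}

\subsection{Building the repeller}

Fix an integer $G\ge\max(3,4/\eta)$. Let $\nu$ be a large integer, $b=2^\nu$ and $N=b/8$. The letters are the triples $(k,v,w)$ with \emph{type} $k\in\ZZ/7$ and $v,w\in\{1,\dots,N\}$. Number them from $1$ to $7N^2$. There are $8+|J|\le15$ real registers.
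\begin{itemize}
\item For $i\in\ZZ/7$, the letter $(k,v,w)$ multiplies $Y_i$ by $b^{-\chi_{ik}}$, and then adds $v$ if $i=k$.
\item Every letter multiplies $Y_*$ by $b^{-G}$ and then adds its own number.
\item For $k\in J$, every letter contracts $Z_k$ by $2^{-a_k}$, where $a_k=\lceil\nu\mu_k\rceil-1$.
\end{itemize}
The separation hypothesis holds for the box $[-1,2N]^7\times[-1,8N^2]$. If two sequences differ within their first $n$ letters, then their values of $Y_*$ are at least $b^{-Gn}$ apart.

Choose three letters $\sharp,\ast,\circ$ with $v=1$. For $h\ge1$ let $x_1,\dots,x_M$ be the words of length $g(h)=\lfloor\log h/(2\log\#\A)\rfloor$. Define the \emph{key}
\[
\kappa_h=\sharp\ast^h\sharp\circ x_1\circ x_2\circ\cdots\circ x_M\,\circ^h .
\]
Its length is $O(h)$, since $M\le\sqrt h$. Let $P_h=\lfloor h^{5/2}\rfloor$. Suppose that $\omega$ begins with $\kappa_h$, followed by a \emph{packet} of $P_h$ letters of type $k\in J$ with third components $w_1,\dots,w_{P_h}$. Then we put
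\[
\varphi_k(\omega)=2^{-h^3}\sum_{i=1}^{P_h}w_ib^{-i}.
\]
In all other cases $\varphi_k(\omega)=0$.

The part of $\varphi=(\varphi_k)_{k\in J}$ belonging to a given $h$ is bounded by $2^{-h^3}$ and depends on $O(h^{5/2})$ letters. Since $\sum_h2^{-h^3}b^{Ch^{5/2}}$ converges for every $C$, condition \eqref{eq:flat} holds for every $q$. Lemma~\ref{lem:real} gives a $C^\infty$ repeller $\Lambda$.

\subsection{The repeller has large dimension}

We claim that
\begin{equation}\label{eq:low}
\dim_H\Lambda\ge(\delta^*+|J|)\frac{\log(N-1)}{\log b}.
\end{equation}
We build a family of sequences step by step. Outside the keys the types will be prescribed, while $v\in\{2,\dots,N\}$ and $w\in\{1,\dots,N\}$ will be free.

Suppose that $s$ letters have been placed. Let $m_k(s)$ be the number of those which have type $k$ and lie outside the keys. Choose $k$ with $m_k(s)\le\gamma_k^*(s)$. If $k\notin J$, append one letter of type $k$. If $k\in J$, let $U_k$ be the last binary place of $Z_k$ assigned so far, initially $0$. Take the least $h$ such that
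\begin{equation}\label{eq:h}
h\ge h_0+s^{1/6}\quad\text{and}\quad a_ks+h^3\ge U_k ,
\end{equation}
where $h_0$ is a large constant. Append $\kappa_h$ and a packet of type $k$. The components $w_i$ of this packet enter $Z_k$ at the binary places $a_ks+h^3+\nu i$, and the last of these places is the new $U_k$.

Any other key which occurs in such a sequence has its initial part $\sharp\ast^{h'}\sharp$ inside one of the words $x_l$ of an appended key $\kappa_h$. Then $h'\le g(h)$. For large $h_0$, that key and the place for its packet lie inside $\kappa_h$. So such occurrences only add a constant to $Z$.

By minimality in \eqref{eq:h}, either $h<h_0+s^{1/6}+1$, or $a_ks+h^3\le U_k+3h^2$. In the first case the new $U_k$ is $O(s+1)$. In the second, $U_k$ grows by at most $(\nu+3)P_h$ while $s$ grows by at least $P_h$. Hence $U_k=O(s+1)$ throughout. So $h=O(s^{1/3})$, and each step has length $o(s)$. Also $h\to\infty$, so the keys have density zero. We obtain $m_k(s)\le\gamma_k^*(s)+o(s)$ and $\sum_km_k(s)=s-o(s)$. Consequently
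\[
m_k(s)=\gamma^*_k(s)+o(s)\quad\text{for all }k.
\]
The registers $Y_i$ therefore contain, in total, $H_{\gamma^*}(t)+o(t)$ free components $v$ with weight at least $b^{-t}$.

For $k\in J$ we have $U_k\ge\nu m_k(s)\ge\nu\mu_ks-o(s)$, while $a_k<\nu\mu_k$. So the second case above holds for all large $s$. At most $3h^2=o(P_h)$ binary places are then skipped before each packet. Thus $Z_k$ contains $t-o(t)$ free components $w$ with weight at least $b^{-t}$.

In each register, successive weights have ratio at least $b$, and the components are at most $b/8$. So a set of diameter $b^{-t-1}$ determines at least $(\delta^*+|J|)t-o(t)$ free components. Choosing them independently and uniformly, we obtain \eqref{eq:low} from the mass distribution principle.

\subsection{Slowly recurrent points have smaller dimension}

Let $\mathcal B_S$ be the set of $\omega$ in which no key $\kappa_h$ with $S^{1/4}\le h\le S$ starts among the first $S$ letters. Let $\mathcal B$ be the set of $\omega$ which belong to $\mathcal B_S$ for infinitely many integers $S$. We claim that
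\begin{equation}\label{eq:up}
\dim_H\pi\mathcal B\le\delta^*+|J|-\eta/2+O(1/\nu).
\end{equation}

Choose $C_0\ge2t/\mu_k$ for all $k\in J$ and all pairs $(t,Q)$ of Lemma~\ref{lem:var}. For $\omega\in\mathcal B_S$, let $\gamma$ be the piecewise linear path which counts the types of its letters. Apply the lemma to $\gamma^{S/C_0}$. For one of the pairs, $\gamma$ then satisfies \eqref{eq:var} with $T=tS/C_0$ in place of $t$. Note that $T$ is comparable to $S$, with constants independent of $\nu$.

Fix this pair. Among the first $2S$ letters, fix also the types, the positions of $\sharp$, and the positions at which a key followed by a packet starts. This takes at most $28^{2S}=b^{O(T/\nu)}$ choices. We count the possible values of $\pi\omega$ up to an error $O(b^{-T})$.

The registers $Y_i$ give $O(b^{H_\gamma(T)})$ values, and $Y_*$ gives $O(b^{2T/G})$ values. In $Z_k$ we may neglect the keys which start after position $\nu T/a_k$, and this position is at most $S$ for large $\nu$. We may also neglect the keys with $h>S$. The remaining keys have $h<S^{1/4}$, so that $h^3$ and $\nu P_h$ are $o(S)$.

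Consider the total contribution to $Z_k$ of those which start in an interval $I=(s,s']$. It equals $2^{-a_k\lfloor s\rfloor}$ times a bounded dyadic rational with at most $a_k|I|+o(S)$ binary places. Hence it takes at most $b^{\mu_k|I|+o(S)}$ values. It is also determined by the components $w$ of the letters of type $k$ within $o(S)$ of $I$. Hence it takes at most $b^{\gamma_k(s')-\gamma_k(s)+o(S)}$ values.

Divide $(0,T/\mu_k]$ into $Q$ equal intervals, and use the better of the two bounds on each. On the remaining interval $(T/\mu_k,\nu T/a_k]$, which has length $O(T/\nu)$, use the first bound. Altogether $Z$ takes at most $b^{W_{\gamma,Q}(T)+O(T/\nu)+o(S)}$ values.

By \eqref{eq:var} and $2/G\le\eta/2$, the part of $\pi\mathcal B_S$ belonging to our pair is covered by
\[
b^{(\delta^*+|J|-\eta/2+O(1/\nu)+o(1))T}
\]
sets of diameter $O(b^{-T})$. Summing over the pairs and over $S$ proves \eqref{eq:up}.

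\begin{proof}[Proof of Theorem~\ref{thm:3}]
By \eqref{eq:low} and \eqref{eq:up}, we can fix $\nu$ so large that $\dim_H\pi\mathcal B<\dim_H\Lambda$. Let $\omega\notin\mathcal B$. For every large $S$, a key $\kappa_h$ with $S^{1/4}\le h\le S$ starts among the first $S$ letters of $\omega$. Hence every word of length $\lfloor c\log S\rfloor$ is a prefix of $\sigma^n\omega$ for some $1\le n\le CS$, where $c,C>0$ do not depend on $\omega$. So the orbit of $\pi\omega$ is dense. Applying this to the prefixes of $\omega$, and using that $\pi$ is H\"older, we get $\tau_r(\pi\omega)\le r^{-\beta_0}$ for all small $r$, with $\beta_0$ independent of $\omega$.
\end{proof}

\section{Proofs of the technical lemmas}\label{sec:tec}

The first two proofs use the notation of Section~\ref{sec:sel}.

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
We have $|\varphi_j|\le2Nb^{-pL_j/2}=2Nb^{-4(q+1)L_{j+1}}$. It suffices to find $C$, independent of $j$, such that
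\begin{equation}\label{eq:read}
\varphi_j(\omega)\ne\varphi_j(\omega')\ \Longrightarrow\ |Y(\omega)-Y(\omega')|\ge C^{-1}b^{-3L_{j+1}} .
\end{equation}
Indeed, $\varphi_j$ then satisfies \eqref{eq:flat} with the constant $O(b^{-(q+1)L_{j+1}})$, which is summable in $j$.

Suppose that the summands of index $i$ in $\varphi_j(\omega)$ and $\varphi_j(\omega')$ differ. Then one of the two prefixes of length $i$, say that of $\omega$, is $j$-legal. Moreover the two prefixes differ in something other than the digits of the second insert. If they differ in a stage, then \eqref{eq:read} follows from \eqref{eq:sep1}, since $i\le2L_{j+1}$.

Otherwise they have the same stages, and their digits differ at a position $n\le i$ outside the second insert. Let $c$ be the stage at $n$. If $n$ lies in the first insert, then $e_c(n-1)\le2^jG$.

Suppose that $n$ lies in one of the two sweeps. The earlier letters of these sweeps have stages $c-l$ with $0\le l<2d$. None of these is in $\{c+1,\dots,c+d\}$ modulo $4d$. At most $\rho^{j+1}$ of these letters have stage $c$, and the two inserts contain $3\cdot2^j$ letters. So in both cases
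\[
e_c(n-1)\le L_j+L_{j+1}+d\rho^{j+1}+3\cdot2^jG\le3L_{j+1}+O(1).
\]
Now \eqref{eq:read} follows from \eqref{eq:sep2}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Put $t_j=pL_{j+1}/2=dL_j/2$.

\smallskip
\emph{Step 1. If $j$ is large and $V_Z(t_j)\ge32t_j/d=16L_j$, then there is a window of generation $j$ with at least $8L_j$ terms, whose sweep $S_j$ lies in the first $t_j$ letters and is preceded by at most $3L_{j-1}$ letters of type $j$.}

Let $(s,i)$ be a window with a term visible at $t_j$. By \eqref{eq:exp}, $\zeta_i(s)+pL_i/2<t_j$. Hence $i\le j$, and the number of letters of type $i$ before its sweep is at most
\[
t_j/K+2^i\le2L_{j-1}+2^j\le3L_{j-1}.
\]
Order these windows by the position of their sweeps, separately for each parity of the generation. In each class, the sweeps before the last one are disjoint and have total length at most $3L_{j-1}$. So their windows have at most $3L_j$ terms in all. The last window of parity $j-1$ has at most $L_j$ terms. The last window of parity $j$ must therefore have at least $9L_j$ terms, and so it has generation $j$.

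\smallskip
\emph{Step 2. For every $T\in\NN$ there is $s\in\{1,\dots,4d+1\}$ such that $V_Y(t)\le6t/d$ whenever $d\Theta^sT\le t\le\Theta^{s+1}T$.}

Let $\mathcal F_s$ be the set of stages which occur at least $T$ times among the first $\Theta^sT$ letters. These sets increase with $s$. So $\mathcal F_s=\mathcal F_{s+1}$ for some $1\le s\le4d+1$. Take $t$ in the stated range.

A register $Y_c$ with $c\notin\mathcal F_s$ has fewer than $T$ visible terms. Suppose that $c\in\mathcal F_s$ is not the largest element of $\mathcal F_s$ in its quarter. Then $e_c(\Theta^sT)\ge GT\ge t$. So all such registers together have at most $\Theta^sT$ visible terms. At most four registers remain. Each has at most $t/d+1$ visible terms, because the exponents in \eqref{eq:Y} are at least $d$ apart. Hence
\[
V_Y(t)\le4dT+\Theta^sT+4t/d+4\le6t/d .
\]

\smallskip
\emph{Step 3. The sweep $S_j$ of Step 1 exists for all large $j$.}

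Let $T$ be large. The range in Step 2 has ratio $\rho^4$, so it contains four consecutive numbers $t_j$. By the hypothesis of the lemma, $V_Z(t_j)\ge34t_j/d$ for each of them. Step 1 gives sweeps of four consecutive generations among the first $\Theta^{4d+2}T$ letters. Their runs have length $\rho^j=2t_j/d^2\ge2T/d^2$, and together they use every stage. Therefore
\[
e_c(\Theta^{4d+2}T)\ge2GT/d^2=2d\,\Theta^{4d+2}T\quad\text{for every }c.
\]
This holds for all large $T$, so $e_c(n)\ge dn$ for all $c$ and all large $n$. It follows that $V_Y(t)\le t/d+O(1)$. Using the hypothesis again, we see that Step 1 applies to every large $j$.

\smallskip
\emph{Step 4. These windows fit together.}

The window of $S_j$ has at least $8L_j$ terms. So $S_j$ is followed by $2^{j+1}$ letters and then by the head $U_j$ of a sweep of generation $j+1$.

Suppose that $S_{j+1}$ precedes $S_j$. The sweep $S_j$ is too long to fit between $S_{j+1}$ and $U_{j+1}$, and it uses a different quarter from $U_{j+1}$. Hence $U_{j+1}$ also precedes $S_j$. But $U_{j+1}$ consists of $8L_{j+1}$ letters of type $j$, which contradicts Step 1.

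So $S_{j+1}$ comes after $S_j$. At most $3L_j$ letters of type $j+1$ precede it, so it starts before the end of $U_j$. It is longer than the gap between $S_j$ and $U_j$, so it meets $U_j$. By Lemma~\ref{lem:rigid}, $U_j$ is the head of $S_{j+1}$.

Consequently $\omega$ ends with a concatenation $B_{j_1}B_{j_1+1}\cdots$, where $B_j$ is a block with sweep $S_j$. By legality there is a point $z^{(j)}\in X$ whose $j$th block is $B_j$ and whose $(j+1)$th principal sweep has head $U_j$. The point $z^{(j+1)}$ has the same head at that place. Since $X$ is self-recording, $z^{(j)}$ and $z^{(j+1)}$ agree in their first $\ell_j$ letters. Since $X$ is closed, these points converge to some $z\in X$, and the $j$th block of $z$ is $B_j$ for all $j\ge j_1$. Thus $\omega\in X^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
We first show that no linear path is optimal. Let $\gamma(s)=s\xi$ and put $x_i=10^6\xi_i/\sum_k\chi_{ik}\xi_k$. Then $x_i\le1$, and for $i\ne k$ we have $x_ix_k\le10^{12}/(\chi_{ik}\chi_{ki})=1/100$. So at most one $x_i$ exceeds $1/10$, and $\delta(\gamma)\le1.6\cdot10^{-6}$.

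Now take the path whose $j$th phase, for $j\in\ZZ$, lasts for a time $100^j$ and increases only the coordinate $j$ modulo $7$. At the start of this phase,
\[
e_j=\sum_{l\ge1}\chi_{j,j-l}100^{j-l}\le7\cdot100^j .
\]
During the phase $e_j$ increases by $100^{j+3}$. Hence $\gamma_j(e_j^{-1}(t))\ge0.93\cdot10^{-6}t$ for $100^{j+1}\le t\le100^{j+3}$. Every $t>0$ lies in two consecutive intervals of this form. So $\delta^*\ge1.86\cdot10^{-6}$.

Next we claim that no optimal path has all coordinates of $\gamma(s)-s\mu$ nondecreasing on $[0,1]$. In particular $\mu\ne0$. We use that limits of rescalings of an optimal path are optimal.

Suppose that the claim fails. A limit of $\gamma^\lambda$ with $\lambda\to0$ gives an optimal path for which $\gamma(s)-s\mu$ is nondecreasing on $[0,\infty)$. For such a path and any $k$, the maximality of $\mu$ gives $\inf_s\gamma_k(s)/s=\mu_k$. So a limit of rescalings has $\gamma_k(1)=\mu_k$, and hence $\gamma_k(s)=\mu_ks$ on $[0,1]$. A further limit with $\lambda\to0$ extends this identity to $[0,\infty)$. These operations preserve optimality, monotonicity and the identities already obtained. Treating the seven coordinates in turn produces a linear optimal path, a contradiction.

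The claim implies that every optimal path has $W_{\gamma,Q}(1)<|J|$ for some $Q$. Indeed, equality for all $Q$ would make $\gamma_k(s)-\mu_ks$ nondecreasing on $[0,1/\mu_k]$ for each $k\in J$.

We deduce that every path satisfies
\begin{equation}\label{eq:strict}
H_\gamma(t)+W_{\gamma,Q}(t)<(\delta^*+|J|)\,t
\end{equation}
for some pair $(t,Q)$. This is clear if $\gamma$ is not optimal. If it is optimal, choose $t_n$ with $H_\gamma(t_n)/t_n\to\delta^*$ and $\gamma^{t_n}\to\gamma'$. Then $\gamma'$ is optimal and $H_{\gamma'}(1)=\delta^*$. So $\gamma'$ satisfies \eqref{eq:strict} for some pair $(1,Q)$, and $\gamma$ satisfies it for $(t_n,Q)$ when $n$ is large.

For a fixed pair, the left side of \eqref{eq:strict} is continuous in $\gamma$. The lemma follows from the compactness of the space of paths.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bl} J.-C. Ban and B. Li, \emph{The multifractal spectra for the recurrence rates of beta-transformations}, J. Math. Anal. Appl. \textbf{420} (2014).

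\bibitem{bs} L. Barreira and B. Saussol, \emph{Variational principles and mixed multifractal spectra}, Trans. Amer. Math. Soc. \textbf{353} (2001).

\bibitem{ds} T. Das and D. Simmons, \emph{The Hausdorff and dynamical dimensions of self-affine sponges: a dimension gap result}, Invent. Math. \textbf{210} (2017); arXiv:1604.08166.

\bibitem{fw} D.-J. Feng and J. Wu, \emph{The Hausdorff dimension of recurrent sets in symbolic spaces}, Nonlinearity \textbf{14} (2001).

\bibitem{fjr} A. Ferguson, T. Jordan and M. Rams, \emph{Dimension of self-affine sets with holes}, arXiv:1206.2219.

\bibitem{hlt} X. Hou, W. Lin and X. Tian, \emph{Complete realization of multifractal entropy spectra and pressure functions}, arXiv:2605.20617.

\bibitem{ke} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{kr} H. Koivusalo and M. Rams, \emph{Dimension of generic self-affine sets with holes}, arXiv:1711.06900.

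\bibitem{ls} K.-S. Lau and L. Shu, \emph{The spectrum of Poincar\'e recurrence}, Ergodic Theory Dynam. Systems \textbf{28} (2008).

\bibitem{mm} P. Mattila and R. D. Mauldin, \emph{Measure and dimension functions: measurability and densities}, Math. Proc. Cambridge Philos. Soc. \textbf{121} (1997).

\bibitem{ol} L. Olsen, \emph{First return times: multifractal spectra and divergence points}, Discrete Contin. Dyn. Syst. \textbf{10} (2004).

\bibitem{ptw} L. Peng, B. Tan and B.-W. Wang, \emph{Quantitative Poincar\'e recurrence in continued fraction dynamical system}, Sci. China Math. \textbf{55} (2012).

\bibitem{sw} B. Saussol and J. Wu, \emph{Recurrence spectrum in smooth dynamical systems}, Nonlinearity \textbf{16} (2003); arXiv:math/0303363.

\bibitem{w1} H. Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc. \textbf{36} (1934).

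\bibitem{w2} H. Whitney, \emph{A function not constant on a connected set of critical points}, Duke Math. J. \textbf{1} (1935).

\end{thebibliography}

\end{document}
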